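\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Stab}{\mathbf{Stab}}

\title{Entanglement Distillation with Little Communication:\\ Noise Stability and Packing Approaches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let Alice and Bob share arbitrarily many EPR pairs, each depolarized with probability $p$. A problem of Ambainis and Yang asks how many classical bits they must exchange to obtain one pair with infidelity $\delta$. We show that, for small $p$ and for two-way protocols that may abort with probability $1/2$, the answer is $\sqrt p\log(1/\delta)$, up to an additive constant and a factor $O(\sqrt{\log(1/p)})$. In particular, a constant number of bits suffices for infidelity $2^{-\Omega(1/\sqrt p)}$. For protocols with no communication and $p<2/3$, we show that the optimal fidelity is exactly $1-3p/4$, which closes a gap left by Ambainis and Yang in 2002. For two output pairs it is $(1-3p/4)^2$, but for $k$ pairs with $k$ large it is exponentially larger than $(1-3p/4)^k$. Finally, distilling many pairs costs $\Theta(p)$ bits per pair for small $p$, whereas hashing uses $\Theta(p\log(1/p))$.
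\end{abstract}

\section{Introduction}

Entanglement distillation converts noisy entangled pairs into better ones by local operations and classical communication \cite{BBP,BDSW}. Usually one counts the pairs consumed and treats communication as free. Ambainis and Yang \cite{AY} asked instead how much communication is needed, even to produce a single good pair. We study this question in their depolarization model.

Let $\Phi$ be the projection onto $(|00\rangle+|11\rangle)/\sqrt2$, and let
\[
\rho_z:=z\Phi+(1-z)I/4,\qquad -1/3\le z\le1.
\]
Alice and Bob share $\rho_\eta^{\otimes n}$, with $n$ as large as they like. Throughout, $\log$ has base $2$, and
\[
p:=1-\eta,\qquad f:=\Tr(\Phi\rho_\eta)=1-3p/4.
\]
We assume $0<p<2/3$, so that the pairs are noisy and entangled.

A \emph{$c$-bit protocol} uses shared randomness, local quantum operations, and at most $c$ bits of two-way classical communication. The transcript and the shared randomness determine whether it accepts or aborts.\footnote{Aborting is also allowed in \cite{AY}, where Alice alone decides. Announcing her decision costs one bit.} If it accepts, each party outputs $k$ qubits. Its \emph{fidelity} is $\Tr(\Phi^{\otimes k}\omega)$, where $\omega$ is the output state conditioned on acceptance. Let $C_k(p,\delta)$ be the least $c$ for which some $c$-bit protocol accepts with probability at least $1/2$ and has fidelity at least $1-\delta$. Let $F_k(p)$ be the supremum of the fidelity over $0$-bit protocols.

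For this model, Ambainis and Yang treated the case $c=0$ and proved
\begin{equation}
1-3p/4\le F_1(p)\le1-p/2.\label{eq:AY}
\end{equation}
They also proved that $\log(1/\delta)-O(1)$ bits are necessary in a different, adversarial model, in which only the overall fidelity of the input is known. Dukaric and Wolf \cite{DW} deduced from another result of \cite{AY} that the fidelity of \emph{dephased} pairs cannot be increased without communication. They noted that only a partial result was known for $\rho_\eta$, and asked for further states with this property.

For many output pairs, the hashing protocol \cite{BDSW} uses about $\frac34p\log(1/p)$ bits per pair when $p$ is small. Dong and Yao \cite{DY} proved a linear lower bound for the related task of generating common randomness from $\rho_\eta$ by one-way communication. Recently, Kundu and Lalonde \cite{KL} proved a linear lower bound for two-way distillation when $\eta<0.36$. For one output pair and small $p$, good stabilizer codes give
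\begin{equation}
C_1(p,\delta)=O\Big(1+\frac{\log(1/\delta)}{\log(1/p)}\Big).\label{eq:stab}
\end{equation}
We will see that neither hashing nor \eqref{eq:stab} has the right order in $p$.

\subsection{Noise Stability: Fourier Reformulation of the Distillation Problem}

Let $\cH:=(\C^2)^{\otimes n}$, $N:=2^n$ and $D:=2^k$. For matrices of any size, put $\tau(X):=\Tr(X)/N$, $\langle X,Y\rangle:=\tau(X^*Y)$ and $\|X\|:=\langle X,X\rangle^{1/2}$. A \emph{contraction} is a matrix of operator norm at most one. The Pauli strings $P\in\{I,\sigma_x,\sigma_y,\sigma_z\}^{\otimes n}$ form an orthonormal basis of the operators on $\cH$. The weight $|P|$ is the number of non-identity factors. The noise operator $T_z$ is defined by $T_zP:=z^{|P|}P$.

For a set $W$ of qubits, let $\cD_W(X)$ be the average of $PXP$ over all Pauli strings supported in $W$. This is the orthogonal projection onto the operators that act trivially on $W$. Write $W\sim x$ if $W$ contains each qubit independently with probability $x$. Then
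\[
T_z=\E_{W\sim1-z}\,\cD_W,\qquad0\le z\le1.
\]

Fix the shared randomness of a $c$-bit protocol. There are at most $2^c$ accepting transcripts. Each acts as a product $\cA\otimes\cB$ of completely positive, trace-nonincreasing maps, which we call a \emph{branch}. For $0\le i,j<D$, put
\[
A_{ij}:=\cA^*(|i\rangle\langle j|),\qquad B_{ij}:=\overline{\cB^*(|i\rangle\langle j|)},
\]
where the bar denotes entrywise conjugation. Also put $a:=\sum_i\tau(A_{ii})$ and $b:=\sum_i\tau(B_{ii})$.

\begin{defn}
The \emph{noise stability} of an operator $X$ is
\[
\Stab_z[X]:=\langle X,T_zX\rangle=\sum_Pz^{|P|}|\langle P,X\rangle|^2.
\]
For a branch, let $S_\cA(z):=\sum_{i,j}\Stab_z[A_{ij}]$ and $S_\cB(z):=\sum_{i,j}\Stab_z[B_{ij}]$.
\end{defn}

\begin{prop}\label{prop}
Let $\omega_z:=(\cA\otimes\cB)(\rho_z^{\otimes n})$. Then
\begin{equation}
\Tr\big[(|i\rangle\langle j|\otimes|i'\rangle\langle j'|)\,\omega_z\big]=\langle B_{i'j'},T_zA_{ij}\rangle.\label{eq:entries}
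\end{equation}
Moreover,
\begin{gather}
D\Tr(\Phi^{\otimes k}\omega_z)\le\sqrt{S_\cA(z)S_\cB(z)}\qquad(0\le z\le1),\label{eq:CS}\\
S_\cA(1)\le Da,\qquad S_\cA(1/3)\le a,\qquad S_\cA(-1/3)\ge0.\label{eq:three}
\end{gather}
The bounds \eqref{eq:three} also hold for $S_\cB$, with $b$ in place of $a$.
\end{prop}

\begin{proof}
The identity $\Tr[(X\otimes\overline Y)\rho_z^{\otimes n}]=\langle Y,T_zX\rangle$ gives \eqref{eq:entries}. Hence $D\Tr(\Phi^{\otimes k}\omega_z)=\sum_{i,j}\langle B_{ij},T_zA_{ij}\rangle$, and \eqref{eq:CS} is the Cauchy--Schwarz inequality.

For \eqref{eq:three}, let Bob use the complex conjugates of Alice's Kraus operators. Then $B_{ij}=A_{ij}$, so $S_\cA(z)=D\Tr(\Phi^{\otimes k}\omega_z)$. For $-1/3\le z\le1$ we have $\omega_z\ge0$ and $\Tr\omega_z\le a$. This gives the first and third bounds. The second holds because $\rho_{1/3}$ is separable, and a separable state has fidelity at most $1/D$ with $\Phi^{\otimes k}$ \cite{HH}.
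\end{proof}

\subsection{Main Results}

Our main result concerns one output pair.

\begin{thm}[Square-Root Law]\label{thm:root}
1. For $0<p\le1/2$ and $0<\delta<1$,
\[
C_1(p,\delta)\ge\frac1{132}\sqrt{\frac p{\ln(1/p)}}\,\log\frac1\delta-5.
\]
2. There are absolute constants $p_0,K>0$ such that, for $0<p\le p_0$ and $0<\delta<1$,
\[
C_1(p,\delta)\le K\Big(1+\sqrt p\,\log\frac1\delta\Big).
\]
\end{thm}

Thus the coefficient of $\log(1/\delta)$ is $p^{1/2+o(1)}$, in place of the $1/\log(1/p)$ in \eqref{eq:stab}. The two bounds differ by a factor of order $\sqrt{\ln(1/p)}$, which we have not removed. Our protocol uses two-way communication and may abort. Repeating it until it accepts gives the same order of communication in expectation. We do not know whether this order can be reached in the worst case without aborting.

Theorem \ref{thm:root} is proved in Section \ref{sec:root}. For the lower bound, we show by complex analysis that a very accurate protocol still works at a much higher noise level $t$. It then has a logical error of weight $O((c+1)/t)$, and the true noise cannot be too unlikely to cause such an error. For the upper bound, we construct codes on $O(r^3)$ qubits that correct $r$ errors, and whose dimension grows only by a constant factor when these errors are applied. Random translates of such a code can be packed with constant density.

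Our second result concerns protocols with no communication.

\begin{thm}[Linear Programming Bounds]\label{thm:LP}
For $0<p<2/3$,
\[
F_1(p)=f\qquad\text{and}\qquad F_2(p)=f^2.
\]
\end{thm}

So the lower bound in \eqref{eq:AY} is the truth, and $C_1(p,\delta)=0$ exactly when $\delta\ge3p/4$. Theorem \ref{thm:LP} is proved in Section \ref{sec:LP}. Its first equality can also be derived from the theorem of Dukaric and Wolf, once one observes that $\rho_\eta$ is a mixture of three locally rotated dephased pairs of fidelity $f$.

Theorem \ref{thm:LP} says that, for $k\le2$, it is optimal to keep $k$ pairs and discard the rest. Our last result shows that this fails for large $k$, and that hashing wastes communication. Let $H(z)$ be the entropy of the distribution $\nu_z:=(\frac{1+3z}4,\frac{1-z}4,\frac{1-z}4,\frac{1-z}4)$.

\begin{thm}[Asymptotic Bounds]\label{thm:many}
Let $0<p<2/3$.\\
1. The limit of $F_k(p)^{1/k}$ exists, and
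\[
f<\lim_{k\to\infty}F_k(p)^{1/k}\le\eta^{\log_32}\le f^{0.84}.
\]
2. For $0<\delta<1$ and every $\zeta\in(0,1)$ with $H(\zeta\eta)<1$,
\[
2\log_3\frac1\eta\le\liminf_{k\to\infty}\frac{C_k(p,\delta)}k\le\limsup_{k\to\infty}\frac{C_k(p,\delta)}k\le\frac{H(\zeta\eta)-H(\zeta)}{1-H(\zeta\eta)}.
\]
The first inequality holds even if no such $\zeta$ exists.
\end{thm}

For $\zeta=0.96$, the last expression divided by $p$ tends to $0.72\log97/(1-H(0.96))<6.3$ as $p\to0$. So for small $p$, the cost per pair lies between $1.8p$ and $6.3p$. The upper bound is attained by a one-way protocol that never aborts. The lower bound extends that of \cite{KL}, for depolarizing noise, to every noise level. Theorem \ref{thm:many} is proved in Section \ref{sec:many}.

\section{Proof of Theorem \ref{thm:root}}\label{sec:root}

We first prove two inequalities for the noise operator, neither of which depends on $n$. We use them to obtain the lower bound, and then construct the protocol.

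\subsection{Two Inequalities for the Noise Operator}

The first inequality is a form of the information--disturbance principle (cf.\ \cite{KSW}).

\begin{lem}\label{lem:dist}
Let $U,V$ be matrices with $N$ rows, and let $\Gamma$ be a contraction of matching size. Let $Q$ be a contraction that acts only on the qubits in $W$. Then
\[
|\tau(QV\Gamma U^*)|^2\le\tau\big(VV^*\,\cD_W(UU^*)\big).
\]
\end{lem}

\begin{proof}
For $\xi>0$, the operator $R:=\cD_W(UU^*)+\xi I$ acts trivially on $W$, so it commutes with $Q$. Hence
\[
|\tau(QV\Gamma U^*)|=|\tau(QR^{1/2}V\,\Gamma\,U^*R^{-1/2})|\le\|R^{1/2}V\|\,\|U^*R^{-1/2}\|.
\]
Here $\|U^*R^{-1/2}\|^2=\tau(UU^*R^{-1})=\tau(\cD_W(UU^*)R^{-1})\le1$. Let $\xi\to0$.
\end{proof}

The second inequality says that a rare event stays rare when the noise is increased.

\begin{lem}\label{lem:harm}
Let $0\le A,B\le I$ and $h(x):=\tau(B\,T_{e^{-x}}A)$. Then, for $0<s\le t$,
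\[
h(t)\le h(s)^{s/(\pi t)}.
\]
\end{lem}

\begin{proof}
Let $0\le x\le s$ and $A':=T_{e^{-x}}A$. Apply Lemma \ref{lem:dist} with $Q=I$, $V=B^{1/2}$, $U=(A')^{1/2}$ and $\Gamma=V^*U$. This gives $h(x)^2\le\tau(B\,\cD_WA')$. Averaging over $W\sim1-e^{x-s}$ yields
\[
0\le h(x)\le h(s)^{1/2}\qquad(0\le x\le s).
\]
The function $h$ is entire, and $|h(x)|\le\|A\|\|B\|\le1$ when $\operatorname{Re}x\ge0$. We may therefore assume $t>s$.

Consider the slit domain $\{\operatorname{Re}x>0\}\setminus(0,s]$. The two-constants theorem \cite{Ran} gives $h(t)\le h(s)^{w/2}$, where $w$ is the harmonic measure of the slit seen from $t$. The map $x\mapsto\sqrt{x^2-s^2}$ takes this domain onto the right half-plane, and the two sides of the slit onto $[-\mathrm is,\mathrm is]$. Thus $w=\frac2\pi\arcsin\frac st\ge\frac{2s}{\pi t}$.
\end{proof}

\subsection{Lower Bound}

Consider a $c$-bit protocol with $k=1$, acceptance probability at least $1/2$, and fidelity at least $1-\delta$. We may assume $\delta\le1/4$, since otherwise Statement 1 is trivial. Put $\epsilon:=2\delta$.

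\medskip\noindent\emph{Step 1: Choosing a branch.}
For each branch, let $q:=\Tr\omega_\eta$ and $q':=\Tr[(I-\Phi)\omega_\eta]$. The sum of $q-q'/\epsilon$ over the branches has expectation at least $1/4$ over the shared randomness. So some branch has $q\ge2^{-c-2}$ and $q'\le\epsilon q$. Fix this branch. The vectors $|01\rangle$ and $|10\rangle$ are orthogonal to $\Phi$, so the outcomes $00$ and $11$ have total mass at least $q/2$. Exchanging the labels $0$ and $1$ on both sides if necessary, we have
\[
\tau(B_{11}T_\eta A_{11})\ge2^{-c-4}.
\]
Let $s:=\frac12\ln(1/\eta)$. Lemma \ref{lem:harm} with $t=2s$ gives
\begin{equation}
\mu:=\tau(B_{11}T_{e^{-s}}A_{11})\ge2^{-7(c+4)}.\label{eq:mu}
\end{equation}
We now absorb half of the noise into Alice's map, replacing $\cA$ by $\cA\circ T_{e^{-s}}$. The output state is then $\omega_{e^{-s}}$, and $\mu=\tau(B_{11}A_{11})$.

By complete positivity, we can factor $A_{ij}=V_iV_j^*$ and $B_{ij}=U_iU_j^*$. Put $V_\pm:=(V_0\pm V_1)/\sqrt2$ and $U_\pm:=(U_0\pm U_1)/\sqrt2$. All these matrices are contractions, since $\cA$ and $\cB$ do not increase the trace. For $v,u\in\{0,1,+,-\}$, let
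\[
h_{vu}(x):=\tau\big(U_uU_u^*\,T_{e^{-x}}(V_vV_v^*)\big).
\]
By \eqref{eq:entries}, this is the mass of $|v\rangle|u\rangle$ in $\omega_{e^{-x}}$. The vectors $|1\rangle|0\rangle$, $|+\rangle|-\rangle$ and $|-\rangle|+\rangle$ are orthogonal to $\Phi$. Therefore
\begin{equation}
h_{10}(s),\ h_{+-}(s),\ h_{-+}(s)\le\epsilon.\label{eq:errors}
\end{equation}

Define the contractions
\[
\Gamma:=U_1^*V_1,\qquad Z:=V_1\Gamma^*U_0^*,
\]
and note that $\|\Gamma\|^2=\mu$. Also put
\[
p':=1-e^{-s},\qquad\gamma:=\sqrt{\ln(1/p')/s},\qquad t:=\gamma s.
\]
Then $p'=e^{-\gamma t}$, and $\gamma\ge1$ because $p'\le e^{-s}$. We will bound the noise stability of $Z$ from above at $p'$ and from below at $e^{-t}$.

\medskip\noindent\emph{Step 2: Bit errors give an upper bound.}
For any $W$, the contraction $Q:=(\cD_{W^c}Z)^*$ acts only on $W$. By Lemma \ref{lem:dist},
\[
\|\cD_{W^c}Z\|^2=\tau(QZ)\le\tau\big(V_1V_1^*\,\cD_W(U_0U_0^*)\big)^{1/2}.
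\]
Average over $W\sim p'$. Jensen's inequality and \eqref{eq:errors} give
\begin{equation}
\Stab_{p'}[Z]\le h_{10}(s)^{1/2}\le\epsilon^{1/2}.\label{eq:upper}
\end{equation}

\medskip\noindent\emph{Step 3: Phase errors give a lower bound.}
In this step, suppose that
\begin{equation}
4\epsilon^{1/(\pi\gamma)}\le\mu^3/256.\label{eq:case}
\end{equation}
Let $W\sim1-e^{-t}$. We construct an approximate logical bit flip that avoids $W$, in analogy with the cleaning lemma for stabilizer codes \cite{BT}. Put
\[
Y_W:=\cD_W(V_0V_1^*),\qquad X_W:=\cD_W(V_1V_1^*),\qquad\Delta_W:=U_0^*Y_W-U_1^*X_W.
\]
If $P$ is a uniform Pauli string supported in $W$, then
\[
\Delta_W=\E_P\big[(U_0^*PV_0-U_1^*PV_1)V_1^*P\big]=\E_P\big[(U_-^*PV_++U_+^*PV_-)V_1^*P\big].
\]
Also $\E_{W,P}\|U_u^*PV_v\|^2=h_{vu}(t)$. By Lemma \ref{lem:harm}, \eqref{eq:errors} and \eqref{eq:case},
\begin{equation}
\E\|\Delta_W\|^2\le2h_{+-}(t)+2h_{-+}(t)\le\mu^3/256.\label{eq:Delta}
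\end{equation}

Let $\lambda:=\mu/4$, $R_W:=(X_W+\lambda I)^{-1}$ and $O_W:=Y_WR_W$. The operator $O_W$ acts trivially on $W$ and has operator norm at most $1/\lambda$. Since $X_WR_W=I-\lambda R_W$,
\[
U_0^*O_WV_1=\Gamma-\lambda U_1^*R_WV_1+\Delta_WR_WV_1.
\]
The second term has norm at most $\sqrt\mu/4$, because
\[
\lambda^2\|R_WV_1\|^2=\lambda^2\tau(R_W^2X_W)\le\lambda/4.
\]
By \eqref{eq:Delta}, the third term has expected norm at most $\sqrt\mu/4$. Now $\tau(O_WZ)=\langle\Gamma,U_0^*O_WV_1\rangle$ and $\|\Gamma\|=\sqrt\mu$. Hence
\[
\frac\mu2\le\E|\tau(O_WZ)|=\E|\tau(O_W\cD_WZ)|\le\frac4\mu\,\E\|\cD_WZ\|.
\]
It follows that
\begin{equation}
\Stab_{e^{-t}}[Z]=\E\|\cD_WZ\|^2\ge\mu^4/64.\label{eq:lower}
\end{equation}

\medskip\noindent\emph{Step 4: Comparing the bounds.}
The weights $|\langle P,Z\rangle|^2$ sum to at most one, and $\gamma\ge1$. By Jensen's inequality,
\[
\Stab_{p'}[Z]\ge\Stab_{e^{-t}}[Z]^\gamma.
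\]
If \eqref{eq:case} holds, then \eqref{eq:upper} and \eqref{eq:lower} give $\log\frac1\epsilon\le2\gamma(4\log\frac1\mu+6)$. If \eqref{eq:case} fails, then $\log\frac1\epsilon\le\pi\gamma(3\log\frac1\mu+10)$. In both cases, \eqref{eq:mu} yields
\[
\log(1/\epsilon)\le\pi\gamma(21c+94).
\]
Finally, $s\ge p/2$ and $p'\ge p/2\ge p^2$, so $\gamma\le2\sqrt{\ln(1/p)/p}$. Since $\ln(1/p)/p\ge1$, we conclude that
\[
\log(1/\delta)\le132(c+5)\sqrt{\ln(1/p)/p}.
\]
This proves Statement 1.

\subsection{Upper Bound}

We need a subsystem code whose dimension is comparable to that of its neighborhood. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:code}
There is an absolute constant $\kappa$ with the following property. Let $r$ be a positive multiple of $3$, and let $n=2(4r+1)^3$. Then there are subspaces $0\ne G\subseteq\widetilde G\subseteq\cH$ and an isometry $\iota:\C^2\otimes\widetilde G\to\cH$ such that:
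\begin{enumerate}
\item $\dim\widetilde G\le\kappa\dim G$.
\item For every Pauli string $P$ with $|P|\le r$, we have $PG\subseteq\widetilde G$ and
\[
P\iota(\psi\otimes x)=\iota(\psi\otimes Px)\qquad(\psi\in\C^2,\ x\in G).
\]
\end{enumerate}
\end{lem}

We turn this code into a pair of local filters by packing random translates of it. Random translates of Hamming balls play a similar role in the extraction of classical common randomness \cite{BM}. Our translates are not orthogonal, so Bob uses a dual basis, as in unambiguous state discrimination \cite{Che}.

\begin{lem}\label{lem:pack}
Let $r,n$ be as in Lemma \ref{lem:code}. There are finite-dimensional spaces $G_A,G_B$ and contractions $V:\C^2\otimes G_A\to\cH$ and $U:\C^2\otimes G_B\to\cH$ such that, for every Pauli string $P$ with $|P|\le r$,
\[
U^*PV=I_2\otimes M_P\ \text{ for some }M_P,\qquad\|U^*PV\|^2\ge\frac1{512\kappa^2}.
\]
\end{lem}

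\begin{proof}
Let $g:=\dim G$, $\tilde g:=\dim\widetilde G$ and $m:=\lceil N/(128\kappa\tilde g)\rceil$. Choose independent uniform Pauli strings $Q_1,\dots,Q_m$. Define $\Theta:\C^2\otimes\widetilde G^{\oplus m}\to\cH$ by
\[
\Theta\big(\psi\otimes(x_1,\dots,x_m)\big):=\sum_\ell Q_\ell\,\iota(\psi\otimes x_\ell),
\]
and put $\Lambda:=\Theta^*\Theta$. The diagonal blocks of $\Lambda$ are identities, and $\E[Q_\ell\iota\iota^*Q_\ell]=(2\tilde g/N)I$. Hence
\[
\E\Tr(\Lambda-I)^2=\frac{4m(m-1)\tilde g^2}N\le\frac{mg}{32}.
\]
Fix a choice for which $\Tr(\Lambda-I)^2\le mg/32$. Let $E$ be the spectral subspace of $\Lambda$ for the interval $[1/2,3/2]$. Its codimension is at most $mg/8$. Put
\[
G_B:=\{x\in\widetilde G^{\oplus m}:\C^2\otimes x\subseteq E\},\qquad G_A:=G_B\cap G^{\oplus m}.
\]
Then $G_B$ has codimension at most $mg/4$ in $\widetilde G^{\oplus m}$, and so $\dim G_A\ge3mg/4$. With $\Lambda^{-1}$ denoting the inverse on $E$, define
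\[
V:=\tfrac1{\sqrt2}\,\Theta\big|_{\C^2\otimes G_A},\qquad U:=\tfrac1{\sqrt2}\,\Theta\Lambda^{-1}\big|_{\C^2\otimes G_B}.
\]
Both are contractions. Moreover, $U^*\Theta=\frac1{\sqrt2}I_2\otimes\Pi$, where $\Pi$ is the projection onto $G_B$.

Let $|P|\le r$. Since $PQ_\ell=\pm Q_\ell P$, Lemma \ref{lem:code} gives $P\Theta=\Theta(I_2\otimes L_P)$ on $\C^2\otimes G^{\oplus m}$, where
\[
L_P(x_1,\dots,x_m):=(\pm Px_1,\dots,\pm Px_m)
\]
is an isometry. Therefore $U^*PV=\frac12I_2\otimes\Pi L_P|_{G_A}$. The unnormalized squared Hilbert--Schmidt norm of $\Pi L_P|_{G_A}$ is at least $\dim G_A-\operatorname{codim}G_B\ge mg/2$. Thus $\|U^*PV\|^2\ge mg/(4N)\ge1/(512\kappa^2)$.
\end{proof}

We now prove Statement 2. For small $p$, let $r$ be the largest multiple of $3$ with $2enp\le r$, where $n=2(4r+1)^3$. Then $r=\Theta(p^{-1/2})$. The state $\rho_\eta^{\otimes n}$ arises from $\Phi^{\otimes n}$ by applying a random Pauli string $P$ on Alice's side, and
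\[
\mathbb P(|P|>r)\le(enp/r)^r\le2^{-r}.
\]

In one \emph{trial}, Alice and Bob take $n$ fresh pairs and apply local filters with Kraus operators $V^*$ and $U^{\mathsf T}$. Each sends one bit to report whether the filter succeeded. They then discard $G_A$ and $G_B$. Given $P$, the unnormalized vector after both filters has coefficient matrix $V^*PU/\sqrt N$. If $|P|\le r$, Lemma \ref{lem:pack} shows that the remaining qubits are exactly in the state $\Phi$. So a trial succeeds with probability at least $q_0:=1/(1024\kappa^2)$, and its conditional infidelity is at most
\[
\delta_0:=2^{-r}/q_0.
\]

It remains to reduce the infidelity to $\delta$. By the existence of good stabilizer codes \cite{CS}, there is an absolute $\alpha>0$ such that, for every $\ell\ge1$, some stabilizer code encodes one qubit into $\ell$ qubits and corrects all errors of weight less than $\alpha\ell$. Such a code gives a distillation protocol on $\ell$ pairs that sends $\ell-1$ bits and corrects the same errors \cite{BDSW}.

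Run $\lceil8\ell/q_0\rceil$ trials, and abort if fewer than $\ell$ succeed. By Chebyshev's inequality, the acceptance probability is at least $1/2$. Keep the pairs from the first $\ell$ successful trials. Apply $\sigma\otimes\overline\sigma$ to each, with an independent shared uniform Pauli matrix $\sigma$. The pairs now carry independent Pauli errors, each of probability at most $\delta_0$. Applying the code leaves infidelity at most
\[
2^\ell\delta_0^{\alpha\ell}\le2^{-\alpha r\ell/2},
\]
provided that $p_0$ is small enough. Take $\ell:=\lceil2\log(1/\delta)/(\alpha r)\rceil$. The total communication is $O(\ell)=O(1+\sqrt p\log(1/\delta))$. This completes the proof of Theorem \ref{thm:root}.

\section{Proof of Theorem \ref{thm:LP}}\label{sec:LP}

Keeping $k$ pairs shows that $F_k(p)\ge f^k$. For the converse, we relax the problem to a linear program and give feasible dual solutions.

Substitute $z=(1+2\theta)/3$ and expand $S_\cA(z)=\sum_{j\ge0}u_j\theta^j$. The polynomial $S_\cA$ has nonnegative coefficients in $z$, so all $u_j\ge0$. The bounds \eqref{eq:three} correspond to $\theta=1,0,-1$. They give
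\begin{equation}
\sum_ju_j\le D,\qquad u_0\le1,\qquad\sum_j(-1)^ju_j\ge0.\label{eq:primal}
\end{equation}
The last constraint is an inequality of the shadow type \cite{Rai}. The point $z=\eta$ corresponds to $\theta=2f-1\in(0,1)$. Suppose that $x_0,x_1,x_2\ge0$ satisfy
\begin{equation}
\theta^j\le x_01\{j=0\}+x_1-(-1)^jx_2\qquad\text{for all }j\ge0.\label{eq:dual}
\end{equation}
Then \eqref{eq:primal} implies $S_\cA(\eta)\le x_0+Dx_1$.

For $D=2$, take $(x_0,x_1,x_2)=(1-\theta,\theta,0)$. This gives $S_\cA(\eta)\le1+\theta=2f$. For $D=4$, take
\[
(x_0,x_1,x_2)=\Big(1-\theta^2,\ \frac{\theta+\theta^2}2,\ \frac{\theta-\theta^2}2\Big).
\]
The right side of \eqref{eq:dual} is then $1$ for $j=0$, $\theta$ for odd $j$, and $\theta^2$ for even $j\ge2$. So the solution is feasible, and $S_\cA(\eta)\le(1+\theta)^2=4f^2$. This use of the alternating constraint is due to Fu, Wei and Yeung \cite{FWY} for subsets of the cube of density $1/4$. It was applied to classical noise stability in \cite{YT,Yu}.

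The same bounds hold for $S_\cB$. By \eqref{eq:CS}, the fidelity is at most $f^k$ for $k=1,2$.

\section{Proof of Theorem \ref{thm:many}}\label{sec:many}

\subsection{Converse Bounds}

Let $\beta:=\log_3(1/\eta)\in(0,1)$. By H\"older's inequality and \eqref{eq:three}, every branch satisfies
\[
S_\cA(\eta)\le S_\cA(1/3)^\beta S_\cA(1)^{1-\beta}\le aD^{1-\beta},
\]
and likewise $S_\cB(\eta)\le bD^{1-\beta}$. The product $ab$ is the probability of the branch on the maximally mixed input. So, for fixed shared randomness, these products sum to at most one. By \eqref{eq:CS} and the Cauchy--Schwarz inequality, every $c$-bit protocol satisfies
\[
(\text{acceptance probability})\cdot(\text{fidelity})\le2^{c/2-\beta k}.
\]
This gives $C_k(p,\delta)\ge2\beta k-2\log\frac2{1-\delta}$. For $c=0$ aborting does not help, so it also gives $F_k(p)\le\eta^{k\log_32}$. Finally, $f=\frac14+\frac34\eta\ge\eta^{3/4}$ and $\frac43\log_32>0.84$, so $\eta^{\log_32}\le f^{0.84}$.

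\subsection{A Protocol without Communication}

Let $\mathcal C$ be the binary Hamming code of length $n=2^m-1$ and dimension $k=n-m$. Put $e_0:=0$, and let $e_1,\dots,e_n$ be the unit vectors. The cosets $\mathcal C+e_j$ partition $\mathbb F_2^n$. Hence the operators
\[
\sum_{x\in\mathcal C}|x\rangle\langle x+e_j|,\qquad0\le j\le n,
\]
are the Kraus operators of a channel with a $k$-qubit output. Both parties apply this channel.

Take distinct $j,j'\ge1$. With probability $(p/4)^2f^{n-2}$, the error is exactly $\sigma_x$ on the qubits $j$ and $j'$. In that case, Alice and Bob obtain the Kraus indices $(j,j')$ with probability $1/(n+1)$, and their output is then $\Phi^{\otimes k}$. Therefore
\[
\frac{F_k(p)}{f^k}\ge\frac{n(n-1)}{n+1}\Big(\frac p4\Big)^2f^{m-2}\ge(2^m-3)f^m\Big(\frac p4\Big)^2.
\]
Since $2f>1$, this exceeds one for large $m$. Running protocols in parallel gives $F_{k+k'}(p)\ge F_k(p)F_{k'}(p)$. By Fekete's lemma, $\lim_kF_k(p)^{1/k}=\sup_kF_k(p)^{1/k}>f$. This proves Statement 1.

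\subsection{A One-Way Protocol}

We combine hashing \cite{BDSW} with the nested codes used in Wyner--Ziv compression \cite{ZSE}. Identify Pauli strings, up to phase, with vectors in $\mathbb F_2^{2n}$. The error $v$ has law $\nu_\eta^{\otimes n}$, and $\nu_\zeta*\nu_\eta=\nu_{\zeta\eta}$. For small $\xi>0$, put
\[
m_1:=\lfloor n(H(\zeta)-\xi)\rfloor,\qquad m:=\lceil n(H(\zeta\eta)+\xi)\rceil,\qquad k:=n-m.
\]

Alice applies a shared uniform Clifford unitary, and Bob applies its complex conjugate. This replaces $v$ by $Lv$, where $L$ is a uniform symplectic map. Both measure their first $m$ qubits. Alice's outcome $x$ is uniform and independent of $(L,v)$. Bob's outcome is $x+\phi(v)$, where $\phi(v)\in\mathbb F_2^m$ is the bit-flip part of $Lv$ on those qubits. The remaining $k$ pairs carry the error $\chi(v)$, the restriction of $Lv$ to the last $k$ qubits.

Let $\phi_1$ consist of the first $m_1$ coordinates of $\phi$. The maps $\phi,\phi_1,\chi$ are linear and onto. For $w\ne0$, the vector $Lw$ is uniform among nonzero vectors. So $\mathbb P(\phi(w)=0)\le2^{-m}$ and $\mathbb P(\phi_1(w)=0)\le2^{-m_1}$.

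Alice samples $w$ from $\nu_\zeta^{\otimes n}$, conditioned on $\phi_1(w)$ being the first $m_1$ bits of $x$. Apply the leftover hash lemma \cite{ILL} to the typical set of $\nu_\zeta^{\otimes n}$. It shows that, for an unconditioned sample $w'$, the pair $(L,\phi_1(w'))$ is within $o(1)$ of uniform in total variation. Hence, up to an error $o(1)$, we may treat $w$ as a sample from $\nu_\zeta^{\otimes n}$ independent of $(L,v)$.

Alice sends $x+\phi(w)$. Its first $m_1$ bits are zero, so this costs $m-m_1$ bits. Bob adds his outcome and obtains $\phi(v+w)$. With probability $1-o(1)$, the vector $v+w$ lies in a fixed typical set of size at most $2^{n(H(\zeta\eta)+\xi/2)}$. By a union bound, Bob recovers $v+w$ with probability $1-o(1)$. Alice applies the correction $\chi(w)$, and Bob applies $\chi(v+w)$. Together these cancel $\chi(v)$.

As $n$ grows, $k$ takes every large integer value. The cost per pair is $(m-m_1)/k$. Letting $n\to\infty$ and then $\xi\to0$ proves Statement 2.

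\appendix
\section{Proof of Lemma \ref{lem:code}}\label{app}

Put $u:=4r+1$ and $j:=u^2$, so that $n=2u^3$. Let $J_x,J_y,J_z,J_\pm$ be the total spin operators. Schur--Weyl duality gives
\[
\cH=\bigoplus_{l=0}^{n/2}\mathcal S_l\otimes\mathcal M_l,\qquad d_l:=\dim\mathcal M_l=\frac{2l+1}{n/2+l+1}\binom n{n/2+l}.
\]
Here $\mathcal S_l$ is the spin-$l$ representation of $SU(2)$, with basis $|l,m\rangle$ for $|m|\le l$. Permutations of the qubits act irreducibly on $\mathcal M_l$. Let $\Pi_l$ be the projection onto the $l$-th summand. For $|l-j|\le2r$,
\[
\frac{d_{l+1}}{d_l}=\frac{2l+3}{2l+1}\cdot\frac{u^3-l}{u^3+l+2}=e^{O(1/u)}.
\]
Hence, with absolute implied constants,
\begin{equation}
d_l=\Theta(d_j)\qquad(|l-j|\le2r).\label{eq:mult}
\end{equation}

Let $\mathcal O_w$ be the span of the Pauli strings of weight at most $w$. Under conjugation by $SU(2)$, it contains only spins at most $w$. This has two consequences.
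\begin{enumerate}
\item[(a)] The operators in $\mathcal O_w$ map the $j$-th summand into the summands with $|l-j|\le w$.
\item[(b)] For $Q\in\mathcal O_w$, the compression $\Pi_jQ\Pi_j$ is a sum of terms $X\otimes Y$, where $X$ is a polynomial of degree at most $w$ in $J_x,J_y,J_z$.
\end{enumerate}
Fact (a) is the Clebsch--Gordan rule. For (b), note that compression is equivariant. The operators on $\mathcal S_j$ contain each spin $i\le2j$ once, and that component is generated by $J_+^i$ under commutators with $J_-$.

\medskip\noindent\emph{The isometry.}
We use the binomial codewords of Ouyang \cite{Ouy}, placed in $\mathcal S_j$:
\[
|\bar b\rangle:=2^{-(u-1)/2}\sum_{\substack{0\le i\le u\\ i\equiv b\bmod2}}\binom ui^{1/2}|j,ui\rangle,\qquad b=0,1.
\]
Let $X$ be a polynomial of degree less than $u$ in the spin operators. It changes $m$ by less than $u$, so it does not connect distinct vectors $|j,ui\rangle$. Its diagonal entries are given by a polynomial in $m$ of degree less than $u$. The alternating binomial sum of order $u$ annihilates such polynomials. Thus
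\[
\langle\bar0|X|\bar1\rangle=\langle\bar1|X|\bar0\rangle=0,\qquad\langle\bar0|X|\bar0\rangle=\langle\bar1|X|\bar1\rangle.
\]
Define $\iota_0:\C^2\otimes\mathcal M_j\to\cH$ by $\iota_0(|b\rangle\otimes y):=|\bar b\rangle\otimes y$. By (b), we have the Knill--Laflamme conditions \cite{KnL} in subsystem form:
\begin{equation}
\iota_0^*Q\iota_0=I_2\otimes Y_Q\ \text{ for some }Y_Q\qquad(Q\in\mathcal O_{4r}).\label{eq:KL}
\end{equation}

Let $G_w$ be the span of $\mathcal O_w(|\bar0\rangle\otimes\mathcal M_j)$. Put $G:=G_r$ and $\widetilde G:=G_{2r}$. Define
\[
\iota\big(\psi\otimes Q\iota_0(|0\rangle\otimes y)\big):=Q\iota_0(\psi\otimes y)\qquad(Q\in\mathcal O_{2r}).
\]
By \eqref{eq:KL}, this assignment preserves inner products. It therefore extends to a well-defined isometry on $\C^2\otimes\widetilde G$. Statement 2 of the lemma follows from $\mathcal O_r\mathcal O_r\subseteq\mathcal O_{2r}$.

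\medskip\noindent\emph{The dimensions.}
By (a) and \eqref{eq:mult},
\begin{equation}
\dim\widetilde G\le\sum_{|l-j|\le2r}(2l+1)d_l=O(u^3d_j).\label{eq:dimup}
\end{equation}
We prove a matching lower bound on $\dim G$. Write $r=3r'$, and let $\mathcal L\subseteq\mathcal S_j$ be the span of the vectors $J_-^aJ_z^b|\bar0\rangle$ with $0\le a,b<r'$. Vectors with different $a$ are supported on different residues of $m$ modulo $u$. For fixed $a$, the vectors are independent by Vandermonde's determinant, since $|\bar0\rangle$ has $2r+1$ nonzero entries and $J_-^a$ is injective on the span of the vectors $|j,m\rangle$ with $m\ge0$. Hence
\[
\dim\mathcal L=(r')^2,\qquad\mathcal L\otimes\mathcal M_j\subseteq G_{2r'}.
\]

For $0\le i<r'$, let $R_i\in\mathcal O_i$ be the product of the raising operators on the first $i$ qubits. It commutes with $J_+$ and is the highest component of a spin-$i$ tensor operator. By the Wigner--Eckart theorem,
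\[
\Pi_{j+i}R_i\Pi_j=X_i\otimes Y_i,
\]
where $X_i|j,m\rangle$ is $|j+i,m+i\rangle$ times the Clebsch--Gordan coefficient $\langle j,m;i,i\,|\,j+i,m+i\rangle$. These coefficients are all positive, so $X_i$ is injective.

Also $Y_i\ne0$. To see this, take a product of $n/2-j$ singlets and $2j$ up spins, with the first $i$ qubits in different singlets. This is a highest-weight vector of spin $j$. The operator $R_i$ maps it to a nonzero highest-weight vector of spin $j+i$.

Let $G^{(i)}$ be the intersection of $G$ with the sum of the summands $l\le j+i$. It contains $R_i(\mathcal L\otimes\mathcal M_j)$, so $\Pi_{j+i}G^{(i)}$ contains $X_i\mathcal L\otimes Y_i\mathcal M_j$. The space $\Pi_{j+i}G^{(i)}$ is invariant under permutations of the qubits. By irreducibility, it contains all of $X_i\mathcal L\otimes\mathcal M_{j+i}$. The kernel of $\Pi_{j+i}$ on $G^{(i)}$ is $G^{(i-1)}$. Therefore, by \eqref{eq:mult},
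\[
\dim G\ge\sum_{i=0}^{r'-1}\dim\Pi_{j+i}G^{(i)}\ge(r')^2\sum_{i=0}^{r'-1}d_{j+i}=\Omega(u^3d_j).
\]
Together with \eqref{eq:dimup}, this proves Statement 1 of the lemma.

\end{document}
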